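\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cred}{\mathsf{cr}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\hG}{\hat{G}}

\title{A Simple Better-Than-$4/3$ Approximation for Two-Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the 2-Edge-Connected Spanning Subgraph problem (2-ECSS) one has to select as few edges of a graph as possible so that all the nodes stay connected when any one edge fails. Garg, Grandoni and Jabal Ameli broke the $4/3$ barrier for this problem with a $\frac{118}{89}+\eps$ approximation. Their proof is a long case analysis. Later proofs remove part of it, at the price of calling an algorithm for triangle-free 2-matchings.

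We give a short, self-contained proof of their theorem, with the slightly smaller factor $\frac{53}{40}+\eps=1.325+\eps$. It uses only classical matching theory. Our algorithm starts from the paths and cycles of an ordinary maximum 2-matching and repeatedly contracts cycles. A single formula gives the price of a contraction, one lemma on paths with at most four edges serves both for bridge-covering and for gluing, and triangles are handled by Kotzig's theorem on unique perfect matchings.
\end{abstract}

\section{Introduction}

A network should keep working when one of its links breaks, and survivable network design asks how cheaply this can be guaranteed. The simplest question of this kind is the 2-Edge-Connected Spanning Subgraph problem (2-ECSS). Its input is an undirected 2-edge-connected\footnote{A graph is 2-edge-connected (2EC) if each of its cuts has at least two edges. It is 2-vertex-connected (2VC) if it is connected, has at least three nodes, and has no 1-vertex-cut. A $k$-vertex-cut is a set of $k$ nodes whose deletion disconnects the graph.} graph $G=(V,E)$ with $n$ nodes, and the goal is to find a smallest $F\subseteq E$ such that $(V,F)$ is 2-edge-connected.

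The problem has no PTAS unless $P=NP$ \cite{F98}. The approximation factor was brought down to $3/2$ by Khuller and Vishkin \cite{KV94}, to $17/12$ by Cheriyan, Seb\H{o} and Szigeti \cite{CSS01}, and to $4/3$ by Seb\H{o} and Vygen \cite{SV14} and by Hunkenschr\"oder, Vempala and Vetta \cite{HVV19}. Garg, Grandoni and Jabal Ameli \cite{GGJ23} then gave a deterministic polynomial-time $(\frac{118}{89}+\eps)$-approximation for every constant $\eps>0$. The purpose of this paper is to give a simple proof of their result. Since $\frac{53}{40}=\frac{118}{89}-\frac{3}{3560}$, it follows from the next theorem.

\begin{theorem}\label{thr:main}
For every fixed $\eps>0$, 2-ECSS can be approximated within a factor $\frac{53}{40}+\eps$ in deterministic polynomial time.
\end{theorem}

Beyond elementary graph theory, the proof uses polynomial-time algorithms for maximum matchings and 2-matchings (see \cite{S03}) and a 1959 theorem of Kotzig (Theorem~\ref{thr:kotzig}). Section~\ref{sec:overview} describes the algorithm and derives Theorem~\ref{thr:main}. Four of its lemmas are proved in the appendices.

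\subsection{Related Work}

The proof in \cite{GGJ23} reduces the input to a \emph{structured} graph, computes a minimum 2-edge-cover, and brings this cover into a \emph{canonical} form. It then balances two algorithms with different credit schemes. The one for covers with few triangles covers the bridges and then glues the components, through many cases. The one for covers with many triangles needs matroid intersection and $T$-joins to reach $\frac{118}{89}$.

Kobayashi and Noguchi \cite{KN23} dispense with the second algorithm, and obtain $1.3+\eps$, by starting from a triangle-free cover. This requires a maximum triangle-free 2-matching \cite{H24,P23}, or a PTAS for that problem \cite{BGJ23,KN24}. Garg, Hommelsheim and Lindermayr \cite{GHL24} and Bosch-Calvo et al.\ \cite{BGGHJL25} reach $\frac54+\eps$ and $\frac54$, resp., with a much shorter gluing stage. To our knowledge these are the simplest earlier routes below $4/3$. Both still need triangle-free 2-matchings, canonical covers, and the reduction and bridge-covering of \cite{GGJ23}; in \cite{GHL24} the reduction is extended to 3-vertex-cuts. More involved arguments give $\frac54-\eta$ for a small $\eta>0$ \cite{HLL25} and $\frac{59}{48}+\eps$ \cite{J26,NT26}. We do not compete with these factors.

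\section{Overview of our Approach}\label{sec:overview}

Like \cite{GGJ23}, we reduce to structured graphs and then turn a degree-constrained subgraph into a feasible solution, paying with credits. Three changes make the proof short.
\begin{itemize}\itemsep0pt
\item We do not maintain a 2-edge-cover. We keep trees and short cycles in a contracted graph, and put the credits of a tree on its nodes. Any maximum 2-matching is then a valid starting point, so no canonical form is needed.
\item We show that a short stretch of a tree always lies on a cycle that can be contracted (Lemma~\ref{lem:path}). This settles bridge-covering, and also the gluing of all the components with at most four nodes.
\item We deal with adjacent triangles first (Lemma~\ref{lem:triangles}). Few triangles survive, so we can raise their credits. This replaces both the second algorithm of \cite{GGJ23} and the triangle-free 2-matchings of later work.
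\end{itemize}
Ideas taken from earlier papers are credited where they appear.

As in \cite{SV14}, it is convenient to allow repeated edges. A \emph{solution} of a connected graph $G$ is a multiset of its edges that forms a 2EC graph on $V(G)$, and $\opt(G)$ is the minimum size of a solution. A one-node graph has the empty solution. This does not change the problem.

\begin{fact}\label{fact:copies}
If $G$ is 2EC, any solution can be turned in polynomial time into one that is no larger and repeats no edge.
\end{fact}
\begin{proof}
Delete one copy of a repeated edge $e$. If the result is not 2EC, its only bridge is the remaining copy of $e$. In that case add another edge of $G$ from the corresponding cut. Iterate.
\end{proof}

Loops and parallel edges are now useless, so we discard them, also after contractions. A \emph{cycle} may have length $2$, in which case it is one edge taken twice. We write $G|W$ for $G$ with the node set $W$ contracted. The following is immediate by looking at cuts.

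\begin{fact}\label{fact:contract}
Every solution of $G$ has at least $\opt(G|W)$ edges outside $G[W]$. The union of a solution of $G[W]$ and a solution of $G|W$ is a solution of $G$.
\end{fact}

\subsection{A Reduction to Structured Graphs}

We need only a weak version of the structured graphs of \cite{GGJ23}.

\begin{definition}[structured graph]
A graph $G$ is \emph{structured} if it is 2VC, it has at least $6$ nodes, and:
\begin{itemize}\itemsep0pt
\item[(S1)] for every 2-vertex-cut $\{u,v\}$, the nodes $u$ and $v$ are not adjacent, and $G\setminus\{u,v\}$ has exactly two components, one of them a single node;
\item[(S2)] there is no 6-cycle $v_1,\ldots,v_6$ such that all the neighbours of $v_2,v_4,v_6$ lie in $\{v_1,v_3,v_5\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduction}
Fix $\alpha\geq\frac54$ and $\eps>0$. A deterministic polynomial-time $\alpha$-approximation for structured graphs yields a deterministic polynomial-time $(\alpha+\eps)$-approximation for all connected graphs.
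\end{lemma}

The proof (Appendix~\ref{sec:reduction}) is a condensed form of the reduction in \cite{GGJ23}. Outside that appendix $G$ is structured, and we write $\opt=\opt(G)$.

\subsection{Two Lower Bounds}

A \emph{2-matching} is a set of edges, without repetitions, that has at most two edges at each node. Let $M$ be a maximum one. The components of $(V,M)$ are cycles and paths, where an isolated node counts as a path. Let $p$ be the number of paths, so that $|M|=n-p$. Two disjoint subgraphs are \emph{adjacent} if some edge joins them. The first bound below is the usual 2-edge-cover bound, and the second one is also used in \cite{GGJ23}.

\begin{lemma}\label{lem:lower}
One has $\opt\geq n+p$. If $G$ contains $t$ disjoint, pairwise non-adjacent triangles, then $\opt\geq4t$.
\end{lemma}
\begin{proof}
Let $F$ be an optimal solution without repeated edges. At each node $v$ mark $\deg_F(v)-2$ edges of $F$. At most $2|F|-2n$ edges are marked, and the others form a 2-matching. Hence $n-p\geq 2n-|F|$.

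The $F$-degrees of the nodes of a triangle sum to at least $6$, and at least $2$ edges of $F$ leave the triangle. So at least $(6+2)/2=4$ edges of $F$ touch it. No edge touches two of the $t$ triangles.
\end{proof}

\subsection{A Credit Assignment Scheme}

We build the solution by contracting cycles until one node is left, which is a common strategy (see, e.g., \cite{G15}). By Fact~\ref{fact:contract}, the edges of the contracted cycles form a solution of $G$. A cycle of length $k$ contributes $k$ edges and removes $k-1$ nodes. Thus $q$ contractions give a solution of size $n-1+q$, and our task is to keep $q$ small.

Let $\hG$ denote the current graph. A node of $\hG$ is \emph{compound} if it was created by a contraction, and \emph{original} otherwise. A compound node stands for a connected set of at least two nodes of $G$. Hence, for a set $U$ of original nodes, the components of $\hG\setminus U$ correspond to those of $G\setminus U$. This is how we will use in $\hG$ the fact that $G$ is structured.

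\begin{definition}[configuration]
A \emph{configuration} $S$ consists of a graph $\hG$, obtained from $G$ by $q(S)$ successive cycle contractions, and of node-disjoint subgraphs of $\hG$, called \emph{pieces}, that cover all its nodes. Each piece is a tree (possibly a single node) or a \emph{short cycle}, that is, a cycle of length between $2$ and $6$ whose nodes are all original.
\end{definition}

A node of a tree piece is \emph{plain} if it is original and has degree exactly $2$ in its tree. The other nodes of tree pieces are \emph{special}. We assign credits as follows; the constants $\frac14$ and $\frac3{10}$ are those of \cite{GGJ23}.
\begin{enumerate}\itemsep0pt
\item A special node has credit $1$, and a plain node has credit $\frac14$.
\item A short cycle $C$ of length $k\geq3$ has credit $\cred(C)=\frac{3}{10}k$. One of length $2$ has credit $\frac65$.
\end{enumerate}
The algorithm has two phases, and \emph{in the second phase the credit of a triangle is raised from $\frac9{10}$ to $1$}. We define $\cost(S)$ as $q(S)$ plus the sum of all the credits. When $\hG$ is a single node, $\cost(S)=q(S)+1$, and so our solution has size
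\begin{equation}\label{eq:size}
n-2+\cost(S).
\end{equation}

\begin{lemma}\label{lem:initial}
From $M$ one can compute in polynomial time a configuration whose first-phase cost is at most $\frac{3}{10}n+\frac{13}{10}p$.
\end{lemma}
\begin{proof}
We show that a component of $(V,M)$ with $k$ nodes costs at most $\frac3{10}k$ if it is a cycle, and at most $\frac3{10}k+\frac{13}{10}$ if it is a path. A cycle with $k\leq6$ becomes a piece. A cycle with $k\geq7$ is contracted into a one-node tree, at cost $1+1\leq\frac3{10}k$. A path with $k\geq4$ becomes a tree, at cost $2+\frac{k-2}4\leq\frac3{10}k+\frac{13}{10}$. A path with $k=1$ becomes a one-node tree, one with $k=2$ becomes a cycle of length $2$, and one with $k=3$ is split into one piece of each of these two kinds. The costs are $1$, $\frac65$ and $\frac{11}5$, resp., all within the bound.
\end{proof}

We next describe which cycles we contract and what this costs.

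\begin{definition}[clean cycle, gain]
A cycle $Z$ of $\hG$ is \emph{clean} if, for every piece $P$ that it meets, $V(Z)\cap V(P)$ induces a connected subgraph of $P$. The \emph{gain} of $Z$ from such a piece $P$ is:
\begin{itemize}\itemsep0pt
\item the total credit of the nodes in $V(Z)\cap V(P)$, if $P$ is a tree;
\item $\cred(P)$, if $P$ is a short cycle and $V(P)\subseteq V(Z)$;
\item $\cred(P)-1$, if $P$ is any other short cycle.
\end{itemize}
We let $\gain(Z)$ be the sum of these gains.
\end{definition}

By inspection, the gain from a piece that is not a triangle is at least $\frac15$, and from a 5-cycle or 6-cycle it is at least $\frac12$. In the second phase no gain is negative.

\begin{lemma}[Contraction Lemma]\label{lem:contraction}
Given a configuration $S$ and a clean cycle $Z$, one can compute in polynomial time a configuration $S'$ with fewer nodes and
\[\cost(S')=\cost(S)+2-\gain(Z).\]
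The short cycles of $S'$ are those of $S$ that $Z$ does not meet.
\end{lemma}
\begin{proof}
Contract $Z$ into a node $z$. If $Z$ contains some but not all the nodes of a short cycle, the remaining ones now form a cycle with $z$. Contract this cycle into $z$ as well; this is the $-1$ in the gain.

In each tree met by $Z$ we have contracted a subtree. So the remains of these trees form, together with $z$, a single tree, and their nodes other than $z$ keep their degrees and credits. This tree replaces all the pieces met by $Z$. The term $+2$ accounts for the contraction of $Z$ and for the credit of $z$.
\end{proof}

Thus we look for clean cycles with gain at least $2$. Cleanness will come from the following observation.

\begin{fact}\label{fact:routing}
Let the nodes of a connected graph be covered by disjoint connected subgraphs. Then any two nodes are joined by a path that meets each of these subgraphs in one path of that subgraph, or not at all.
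\end{fact}
\begin{proof}
Shrink the subgraphs, take a path in the resulting graph, and expand it inside each subgraph that it visits.
\end{proof}

\subsection{The Two Phases: Overview}

The first phase applies the following lemma for as long as possible (proof in Appendix~\ref{sec:triangles}).

\begin{lemma}\label{lem:triangles}
In the first phase, if two triangle pieces of $S$ are adjacent, one can compute in polynomial time a configuration $S'$ with fewer triangle pieces and $\cost(S')\leq\cost(S)$.
\end{lemma}

The second phase applies the next two lemmas until one node is left (proofs in Appendix~\ref{sec:second}).

\begin{lemma}[Bridge-Covering]\label{lem:bridge}
In the second phase, if some tree of $S$ has an edge, one can compute in polynomial time a configuration $S'$ with fewer nodes and $\cost(S')\leq\cost(S)$.
\end{lemma}

\begin{lemma}[Gluing]\label{lem:gluing}
In the second phase, suppose that every tree of $S$ is a single node, and that $\hG$ has a compound node and at least one more node. Then one can compute in polynomial time a configuration $S'$ with fewer nodes and $\cost(S')\leq\cost(S)$.
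\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
By Fact~\ref{fact:copies} and Lemma~\ref{lem:reduction}, it is enough to find a solution of size at most $\frac{53}{40}\opt$ in a structured graph. Start with the configuration of Lemma~\ref{lem:initial}, and apply Lemma~\ref{lem:triangles} until the triangle pieces are pairwise non-adjacent. Let $t$ be their number. Raising their credits adds $\frac t{10}$ to the cost.

If there is no compound node yet, take an edge that belongs to a piece or joins two pieces. It gives a clean cycle of length $2$, and Lemma~\ref{lem:contraction} creates a compound node while adding at most $2$ to the cost. Now apply Lemmas~\ref{lem:bridge} and~\ref{lem:gluing} until $\hG$ is a single node.

There are $O(n)$ steps, and the final cost is at most $\frac3{10}n+\frac{13}{10}p+\frac t{10}+2$. By \eqref{eq:size} and Lemma~\ref{lem:lower}, the solution has size at most
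\[
\frac{13}{10}(n+p)+\frac t{10}\;\leq\;\frac{13}{10}\opt+\frac1{40}\opt\;=\;\frac{53}{40}\opt.\qedhere
\]
\end{proof}

\begin{remark}
One may instead take for $M$ a maximum triangle-free 2-matching \cite{H24}. Then $\opt\geq n+p$ still holds \cite{KN23}, the first phase is empty, and $t=0$. So the same proof also gives the factor $1.3+\eps$ of \cite{KN23}.
\end{remark}

\appendix

\section{Reduction to Structured Graphs}\label{sec:reduction}

We first describe how solutions behave at a 2-vertex-cut. Let $H$ be a connected graph with two distinguished nodes $u,v$. A multiset $F$ of its edges is a \emph{partial solution} if at least two edges of $F$ leave every non-empty subset of $V(H)\setminus\{u,v\}$. Equivalently, $F$ gives a solution of $H|\{u,v\}$. The \emph{level} $\lambda(F)$ is the size of a minimum $u$-$v$ cut in $(V(H),F)$, capped at $2$. Levels $2,1,0$ correspond to types A, B, C in \cite{GGJ23}, and the two gadgets in case (7) below are also from there.

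\begin{fact}\label{fact:levels}
(i) Let $H_1$ and $H_2$ share the nodes $u,v$ and nothing else, and let $F_i$ be a multiset of edges of $H_i$. Then $F_1\cup F_2$ is a solution of $H_1\cup H_2$ iff both $F_i$ are partial solutions and $\lambda(F_1)+\lambda(F_2)\geq2$.

(ii) A partial solution of level $0$ can be raised to level $1$ by adding one edge of $H$.
\end{fact}
\begin{proof}
In (i), the first condition takes care of the cuts that do not separate $u$ from $v$, and the second of those that do. In (ii), the partial solution has exactly two components, and they are adjacent because $H$ is connected.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\err(m)=\max\{0,\eps m-2\}$ for $m\geq 0$. This function is non-decreasing, and $\err(m)+\err(m')\leq\err(m+m')$. For a connected graph $G$ with $n$ nodes we recursively compute a solution of size at most
\begin{equation}\label{eq:induction}
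\alpha\,\opt(G)+\err(n-1).
\end{equation}
This is enough, since $\opt(G)\geq n-1$. We use the first case that applies.

\medskip\noindent{\bf (1)} $n\leq5$, or $G$ is structured. Use brute force or the given algorithm, resp.

\medskip\noindent{\bf (2)} $G$ has a 1-vertex-cut. Split $G$ at that node into two graphs and solve both. Both $\opt$ and $n-1$ are additive over the two graphs, so \eqref{eq:induction} holds.

\medskip\noindent{\bf (3)} A 6-cycle $C$ violates (S2). Every solution has $6$ edges in $G[V(C)]$, two at each of $v_2,v_4,v_6$. Solve $G|V(C)$ and add $C$. Fact~\ref{fact:contract} gives \eqref{eq:induction}.

\medskip
In the remaining cases $G$ is 2VC and some cut $\{u,v\}$ violates (S1). Partition $V\setminus\{u,v\}$ into non-adjacent sets $V_1,V_2$ with $1\leq|V_1|\leq|V_2|$. Let $G_i$ be $G[V_i\cup\{u,v\}]$ without the edge $uv$. It is connected because $G$ is 2VC.

\medskip\noindent{\bf (4)} $uv\in E$. An optimal solution consists of $j$ copies of $uv$ and of partial solutions $F_1,F_2$ of $G_1,G_2$ with $\lambda(F_1)+\lambda(F_2)+j\geq2$. As long as $\lambda(F_1)+\lambda(F_2)<2$, one of the levels is $0$ and can be raised with one edge. So at most $j$ other edges can replace the copies of $uv$. Thus deleting $uv$ does not change $\opt$. Delete it and recurse.

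\medskip
From now on $uv\notin E$, and we can choose the partition so that $|V_1|\geq2$. If $G\setminus\{u,v\}$ has two components, this holds because (S1) is violated. If it has more, let one side be a component with at least two nodes or, failing that, two of the $n-2\geq4$ isolated nodes.

For $j\in\{0,1,2\}$, let $a_j$ and $b_j$ be the minimum sizes of partial solutions of level at least $j$ in $G_1$ and $G_2$, resp. They exist since edges may be repeated. Note that $a_0=\opt(G_1|\{u,v\})\geq3$ and $b_0=\opt(G_2|\{u,v\})$. By Fact~\ref{fact:levels},
\begin{equation}\label{eq:opt}
a_1\leq a_0+1,\qquad b_1\leq b_0+1,\qquad \opt(G)=\min\{a_0+b_2,\;a_1+b_1,\;a_2+b_0\}\geq a_0+b_0.
\end{equation}

\noindent{\bf (5)} $|V_1|\geq2/\eps$. Solve $G_1|\{u,v\}$ and $G_2|\{u,v\}$, and add at most one edge to each result so that both have level at least $1$. Their union is a solution. It satisfies \eqref{eq:induction}, because $\err(|V_1|)+\err(|V_2|)+2=\eps(n-2)-2\leq\err(n-1)$.

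\medskip
Otherwise $G_1$ has constant size, and we find partial solutions attaining $a_0,a_1,a_2$ by brute force.

\medskip\noindent{\bf (6)} $a_2=a_1$. Solve $G_2|\{u,v\}$ and add the partial solution attaining $a_2$. By \eqref{eq:opt}, it suffices to check that $a_1\leq\frac54a_0$. This is clear if $a_0\geq4$. If $a_0=3$, then $G_1|\{u,v\}$ is a triangle, so $V_1$ consists of two adjacent nodes. As $G$ is 2VC, two disjoint edges join them to $\{u,v\}$. This gives a spanning $u$-$v$ path of $G_1$, whence $a_1=3$.

\medskip\noindent{\bf (7)} $a_2>a_1$. Build $G'$ from $G$ by replacing $G_1$ with a gadget: the edge $uv$ if $a_1=a_0+1$, and a path $u,w,v$ through a new node $w$ if $a_1=a_0$. The values $(a'_0,a'_1,a'_2)$ of the gadget are $(0,1,2)$ and $(2,2,4)$, resp. In both cases
\[
a'_2>a'_1\qquad\text{and}\qquad d:=a_0-a'_0=a_1-a'_1\geq0.
\]
For both $G$ and $G'$, the third term of the minimum in \eqref{eq:opt} is at least the second. Hence $\opt(G)=\opt(G')+d$.

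Solve $G'$, and let $F'$ and $F_2$ be the parts of the result in the gadget and in $G_2$. If $\lambda(F_2)=j\geq1$, then $|F'|\geq a'_{2-j}$, and we replace $F'$ with the partial solution attaining $a_{2-j}$. If $\lambda(F_2)=0$, then $|F'|\geq a'_1+1$; we raise $F_2$ to level $1$ with one edge, and replace $F'$ with the partial solution attaining $a_1$. Either way we get a solution of $G$ and the size grows by at most $d$, so \eqref{eq:induction} holds.

\medskip
Every recursive call decreases $|V|+|E|$. The recursion branches only in cases (2) and (5), where the two values of $n-1$ are positive and sum to at most the old one. So it has polynomial depth and at most $n$ leaves.
\end{proof}

\section{Case of Adjacent Triangles}\label{sec:triangles}

To prove Lemma~\ref{lem:triangles} we find a clean cycle that meets at least two triangles, and contains all the nodes of each triangle that it meets. This is close to the \emph{nice cycles} of \cite{GGJ23}. We obtain it from the following classical result, whose connection with properly coloured cycles is well known \cite{Y97,N14}.

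\begin{theorem}[Kotzig \cite{K59}; see \cite{N14} for a short proof]\label{thr:kotzig}
If a connected graph has exactly one perfect matching, then some edge of this matching is a bridge of the graph.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:triangles}]
Here ``triangle'' means triangle piece. If two triangles are joined by two disjoint edges, replace them with a 6-cycle on the same nodes. The cost does not change. So we may assume that the edges between any two triangles share a node.

Call \emph{clusters} the components of the graph left when the nodes of all the triangles are deleted from $\hG$. Each cluster is a union of pieces. Let $\Gamma$ be the simple graph obtained from $\hG$ by shrinking every triangle and every cluster. Let $B$ be a block of $\Gamma$ (a maximal 2VC subgraph or a bridge) that contains an edge between two triangles. For every triangle $T$ in $B$:
\begin{itemize}
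\item[$(*)$] the edges of $\hG$ from $T$ to the other members of $B$ do not all have the same endpoint in $T$.
\end{itemize}
Indeed, a common endpoint would separate the rest of $T$ from the other members of $B$, whereas $G$ is 2VC. By $(*)$ and our assumption, $B$ is not a single edge. Hence $B$ is 2VC.

Represent each edge of $B$ by one corresponding edge of $\hG$. We can do so in such a way that the representatives at each triangle $T$ do not all end at the same node of $T$. Indeed, if they all end at $v$, use $(*)$ to exchange one of them for an edge that avoids $v$. Another one still ends at $v$, as $T$ has degree at least $2$ in $B$. If the exchanged edge leads to a triangle, our assumption shows that its endpoint there does not change. So the triangles can be treated one at a time.

Now split each node $X$ of $B$ into two adjacent nodes $X^+$ and $X^-$, and divide the edges at $X$ between them so that each gets at least one. For a cluster, do this arbitrarily. For a triangle, fix a node $v$ of it at which some representative ends, and give to $X^+$ exactly the edges whose representatives end at $v$. The edges $X^+X^-$ form a perfect matching $N$ of the resulting connected graph. None of them is a bridge, because $B\setminus X$ is connected. By Theorem~\ref{thr:kotzig} there is a second perfect matching $N'$. We find it by deleting each edge of $N$ in turn and running a matching algorithm.

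An alternating cycle in the symmetric difference of $N$ and $N'$ corresponds to a cycle of $B$, of length at least $3$ since $B$ is simple. No two clusters are adjacent, so this cycle visits at least two triangles. Its representatives enter and leave each triangle at different nodes, and we join these through the third node. Inside each cluster we join the two endpoints by Fact~\ref{fact:routing}, applied to the pieces of the cluster.

The result is a clean cycle $Z$. It gains $\frac9{10}$ from each triangle that it meets, and at least $\frac15$ from every other piece that it meets. It meets at least three pieces, of which at least two are triangles. Thus $\gain(Z)\geq\frac9{10}+\frac9{10}+\frac15=2$, and Lemma~\ref{lem:contraction} gives $S'$.
\end{proof}

\section{Case of Non-Adjacent Triangles}\label{sec:second}

This appendix concerns the second phase. Every piece now holds at least one credit and no gain is negative. So, to bound $\gain(Z)$ from below, we may ignore any of the pieces that $Z$ meets.

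\subsection{Bridge-Covering}

The next lemma is the main tool of the second phase. The crossing exchange at the end of its proof (see Figure~\ref{fig:path}) occurs as one case of the bridge-covering in \cite{GGJ23}, and longer chains of such exchanges are used in \cite{J26}.

\begin{lemma}[Path Lemma]\label{lem:path}
Let $u_0,\ldots,u_k$, $1\leq k\leq4$, be a path in a tree piece $T$, where $u_1,\ldots,u_{k-1}$ are plain. Then one can compute in polynomial time a clean cycle that contains all of $u_0,\ldots,u_k$.
\end{lemma}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.2]
\draw[fill=black!8,draw=black!40] (-0.5,0) ellipse (1 and 0.65);
\draw[fill=black!8,draw=black!40] (6.5,0) ellipse (1 and 0.65);
\node at (-1.15,0) {$A$};
\node at (7.15,0) {$B$};
\begin{scope}[every node/.style={draw,thick,circle,fill=white,inner sep=2pt}]
\node (u0) at (0,0) {};
\node (u1) at (1.5,0) {};
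\node (u2) at (3,0) {};
\node (u3) at (4.5,0) {};
\node (u4) at (6,0) {};
\node (a) at (-0.6,0.35) {};
\node (b) at (6.6,-0.35) {};
\end{scope}
\draw (u1) -- (u2);
\draw[ultra thick] (u0) -- (u1);
\draw[ultra thick] (u2) -- (u3) -- (u4);
\draw[ultra thick] (a) to[bend left=25] (u2);
\draw[ultra thick] (u1) to[bend right=25] (b);
\draw[ultra thick,dotted] (a) -- (u0);
\draw[ultra thick,dotted] (b) -- (u4);
\node at (0,-0.25) {$u_0$};
\node at (1.4,-0.25) {$u_1$};
\node at (3,-0.25) {$u_2$};
\node at (4.5,-0.25) {$u_3$};
\node at (6,0.25) {$u_4$};
\end{tikzpicture}
\end{center}
\caption{The last case of Lemma~\ref{lem:path}. The thick edges and the dotted paths form the clean cycle.}
\label{fig:path}
\end{figure}

\begin{proof}
If $k=1$, take the edge $u_0u_1$ twice. Otherwise let $U=\{u_1,\ldots,u_{k-1}\}$. As these nodes are plain, $T\setminus U$ consists of two subtrees, one containing $u_0$ and the other $u_k$. All the paths in $\hG\setminus U$ below are chosen by Fact~\ref{fact:routing}, applied to these two subtrees and the pieces other than $T$. The cycles that we build contain $u_0,\ldots,u_k$, so they meet also $T$ in a connected set and are clean.

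If $\hG\setminus U$ has a $u_0$-$u_k$ path, close it through $U$. Otherwise $u_0$ and $u_k$ lie in different components $A$ and $B$ of $\hG\setminus U$. Neither one node nor two adjacent nodes form a vertex cut of $G$, so $k=4$. For the same reason $u_3$ has a neighbour in $A$, as otherwise $\{u_1,u_2\}$ would separate $A$ from $B$. Symmetrically, $u_1$ has a neighbour in $B$.

The node $u_2$ has a neighbour in $A\cup B$, since otherwise $\hG\setminus\{u_1,u_3\}$ would have at least three components, against (S1). By symmetry assume that it has one in $A$. The desired cycle goes from $u_0$ to $u_1$, through $B$ to $u_4$, on to $u_3$ and $u_2$, and through $A$ back to $u_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Start at a leaf $u_0$ of a tree with an edge. Walk along the tree until another special node is reached or four edges have been used. Besides the special node $u_0$, this path contains a special node or four plain nodes. So the cycle given by Lemma~\ref{lem:path} has gain at least $2$, and Lemma~\ref{lem:contraction} gives $S'$.
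\end{proof}

\subsection{Gluing}

As in \cite{GHL24,BGGHJL25}, we glue pieces to a component that has already been built.

\begin{proof}[Proof of Lemma~\ref{lem:gluing}]
Let $r$ be a compound node. It is a piece by itself and has credit $1$. We use the first case that applies. In all but the last subcase we find a clean cycle with gain at least $2$, and Lemma~\ref{lem:contraction} gives $S'$.

\medskip\noindent{\bf (1)} A piece $C$ with $k\leq4$ nodes contains a neighbour $w_1$ of $r$. Let $w_1,\ldots,w_k$ be a spanning path of $C$. For a moment, replace the pieces $r$ and $C$ with the tree $r,w_1,\ldots,w_k$. Lemma~\ref{lem:path} gives a clean cycle through all these nodes. This cycle is clean for $S$ as well, and there its gain is at least $1+\cred(C)\geq2$.

\medskip
From now on all the neighbours of $r$ lie on pieces that are 5-cycles or 6-cycles.

\medskip\noindent{\bf (2)} Some component of $\hG\setminus r$ contains neighbours of $r$ in two different pieces. Join these neighbours inside that component by Fact~\ref{fact:routing}, and close the path through $r$. The gain is at least $1+\frac12+\frac12=2$.

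\medskip\noindent{\bf (3)} Otherwise, let $C$ be a piece adjacent to $r$, and let $U$ be the set of neighbours of $r$ on $C$. Since case (2) does not apply, $U$ separates $r$ from $V(C)\setminus U$. If $|U|\leq2$, then $U$ is a vertex cut of $G$ with at least two nodes on each side, because $r$ is compound and $C$ has at least $5$ nodes. This is impossible in a structured graph. Hence $|U|\geq3$.

\medskip\noindent{\bf (3.a)} Two nodes of $U$ are the ends of a spanning path of $\hG[V(C)]$. Close this path through $r$. The gain is $1+\cred(C)\geq2$.

\medskip\noindent{\bf (3.b)} There is no such path. Then no two nodes of $U$ are consecutive on $C$, so $C$ is a 6-cycle $v_1,\ldots,v_6$ with $U=\{v_1,v_3,v_5\}$. The nodes $v_2,v_4,v_6$ are pairwise non-adjacent: an edge $v_2v_4$, say, would give the spanning path $v_3,v_2,v_4,v_5,v_6,v_1$. By (S2) one of them, say $v_2$, has a neighbour $w_1$ outside $C$, and $w_1\neq r$ as $v_2\notin U$. Let $C'$ be the piece of $w_1$, and let $w_1,\ldots,w_h$ be a spanning path of $C'$.

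Contract the cycle $r,v_3,v_4,v_5,v_6,v_1,r$ into a node $r'$, and replace the pieces $r$, $C$ and $C'$ with the tree $P=r',v_2,w_1,\ldots,w_h$. We pay for one contraction and release the credits of $r$, $C$ and $C'$. So, if $\cred(P)$ denotes the total credit of the nodes of $P$, the new configuration has cost
\[
\cost(S)+\cred(P)-\tfrac95-\cred(C').
\]
Apply Lemma~\ref{lem:path} to the first $\min\{4,h+1\}$ edges of $P$. The resulting cycle has gain at least $\cred(P)-\rho$, where $\rho$ is the total credit of the nodes $w_i$ with $i\geq4$. By Lemma~\ref{lem:contraction} we obtain $S'$ with
\[
\cost(S')\leq\cost(S)+\tfrac15+\rho-\cred(C').
\]
If $h\leq3$, then $\rho=0$ and $\cred(C')\geq1$. If $h\geq4$, then $\rho=1+\frac{h-4}4=\frac h4$, and $\cred(C')-\rho=\frac{3h}{10}-\frac h4=\frac h{20}\geq\frac15$. In both cases $\cost(S')\leq\cost(S)$.
\end{proof}

\end{document}
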